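\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\wt{\widetilde} \def\wh{\widehat} \def\ov{\overline}
\def\up{\upharpoonright}
\def\cH{\mathcal H} \def\cK{\mathcal K} \def\cN{\mathcal N}
\def\cI{\mathcal I} \def\cY{\mathcal Y}
\def\bC{\mathbb C} \def\bR{\mathbb R} \def\bH{\mathbb H}
\def\l{\lambda} \def\a{\alpha} \def\b{\beta} \def\f{\varphi}
\def\G{\Gamma} \def\D{\Delta}
\def\by{\mathbf y} \def\bz{\mathbf z} \def\bu{\mathbf u}
\def\CR{\bC\setminus\bR}
\def\lI{\mathcal L^2_\Delta(\cI)}
\def\tma{\mathcal T_{\max}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
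\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On the parametrization of Titchmarsh--Weyl functions]
{On the parametrization of Titchmarsh--Weyl functions of first-order
symmetric systems: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a definite symmetric system $Jy'-B(t)y=\D(t)f(t)$ with one regular
endpoint and arbitrary deficiency indices. Albeverio, Malamud and Mogilevskii
attached an $m$-function to every Nevanlinna boundary condition at the other
endpoint and described all these functions by a formula of Krein type. We give
a short self-contained proof of their theorem, including the existence,
uniqueness and Nevanlinna property of the $m$-function. The proof uses no
extension theory, and a single argument covers all deficiency indices. A
variant of Weyl's nested circles gives a lower bound for the number of
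square-integrable solutions. The rest follows from the Lagrange identity and
linear algebra.
\end{abstract}
\maketitle

\section{Introduction}
Fix finite-dimensional Hilbert spaces $H$ and $\wh H$ and put
\[
H_0=H\oplus\wh H,\qquad \bH=H\oplus\wh H\oplus H,\qquad
\nu_+=\dim H,\qquad \nu_-=\dim H_0 .
\]
On an interval $\cI=[a,b\rangle$, $-\infty<a<b\le\infty$, which may or may not
contain $b$, consider the symmetric system
\begin{equation}\label{sys}
Jy'-B(t)y=\D(t)f(t),\qquad
J=\begin{pmatrix}0&0&-I_H\\0&iI_{\wh H}&0\\I_H&0&0\end{pmatrix}.
\end{equation}
The coefficients $B(t)=B^*(t)$ and $\D(t)\ge0$ are operators in $\bH$,
integrable over each compact subinterval of $\cI$. We assume that the system is
definite: if $y$ solves
\begin{equation}\label{hom}
Jy'-B(t)y=\l\D(t)y
\end{equation}
for some $\l\in\bC$ and $\D y=0$ a.e., then $y=0$.

Let $\lI$ be the space of measurable functions with finite seminorm
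$\|f\|_\D$, where $(f,g)_\D=\int_\cI(\D f,g)\,dt$. Let $\tma$ consist of the
pairs $\{y,f\}\in(\lI)^2$ in which $y$ is locally absolutely continuous and
satisfies \eqref{sys}, and let $\dom\tma$ be the set of their first components.
The solutions of \eqref{hom} lying in $\lI$ form a space $\cN_\l$. Its dimension
for $\l\in\bC_\pm$ is the deficiency index $n_\pm$.

For Hamiltonian systems ($\wh H=\{0\}$) with separated self-adjoint boundary
conditions, the Titchmarsh--Weyl coefficient was studied by Hinton and
Schneider \cite{HS93}, who also treated non-Hamiltonian systems with minimal
deficiency indices \cite{HS06}. Albeverio, Malamud and Mogilevskii \cite{AMM}
defined and parametrized $m$-functions with no restriction on $\wh H$ or
$n_\pm$. Our purpose is to give a simpler proof of their result.

We state it first for $n_+=n_-$. In this case there are a finite-dimensional
Hilbert space $\cH_b$ and a linear surjection
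$\G_b=\{\G_{0b},\wh\G_b,\G_{1b}\}$ of $\dom\tma$ onto
$\cH_b\oplus\wh H\oplus\cH_b$ such that
\[
[y,z]_b:=\lim_{t\uparrow b}(Jy(t),z(t))
=i(\wh\G_by,\wh\G_bz)-(\G_{1b}y,\G_{0b}z)+(\G_{0b}y,\G_{1b}z).
\]
Fix such a map and an operator $X_a$ in $\bH$ with $X_a^*JX_a=J$, and write
$X_ay(a)=\{\G_{0a}y,\wh\G_ay,\G_{1a}y\}$. The \emph{decomposing boundary
triplet} of \cite{AMM} is given by the following maps into $H_0\oplus\cH_b$:
\begin{equation}\label{trip}
\begin{aligned}
\G_0y&=\{-\G_{1a}y+i(\wh\G_a-\wh\G_b)y,\ \G_{0b}y\},\\
\G_1y&=\{\G_{0a}y+\tfrac12(\wh\G_a+\wh\G_b)y,\ -\G_{1b}y\}.
\end{aligned}
\end{equation}
A \emph{Nevanlinna pair} $\tau$ consists of holomorphic functions
$C_0,C_1:\CR\to[\cH_b]$ such that $C_0(\l)\mp iC_1(\l)$ is invertible for
$\l\in\bC_\pm$ and
\[
\im\l\cdot\im\bigl(C_1(\l)C_0^*(\l)\bigr)\ge0,\qquad
C_1(\l)C_0^*(\ov\l)=C_0(\l)C_1^*(\ov\l).
\]
Finally, let $\f(\cdot,\l)$ and $\psi(\cdot,\l)$ be the operator solutions of
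\eqref{hom} determined by
\begin{equation}\label{init}
X_a\f(a,\l)=\begin{pmatrix}I_{H_0}\\0\end{pmatrix},\quad
X_a\psi(a,\l)=\begin{pmatrix}-\frac i2P_{\wh H}\\-P_H\end{pmatrix}
\quad:\ H_0\to H_0\oplus H .
\end{equation}

\begin{theorem}[\cite{AMM}]\label{main}
Let $n_+=n_-$. For every $\l\in\CR$ the map $\G_0$ is a bijection of $\cN_\l$
onto $H_0\oplus\cH_b$, and so it defines the Weyl function
\[
M(\l)=\G_1(\G_0\up\cN_\l)^{-1}
=\begin{pmatrix}m_0(\l)&M_2(\l)\\M_3(\l)&M_4(\l)\end{pmatrix}
\in[H_0\oplus\cH_b].
\]
For every Nevanlinna pair $\tau$ the following statements hold.

{\rm 1)} For each $\l\in\CR$ there is exactly one $m_\tau(\l)\in[H_0]$ such
that, with $v_\tau(t,\l)=\f(t,\l)m_\tau(\l)+\psi(t,\l)$, every function
$y=v_\tau(\cdot,\l)h$, $h\in H_0$, lies in $\cN_\l$ and satisfies
\[
i(\wh\G_a-\wh\G_b)y=P_{\wh H}h,\qquad C_0(\l)\G_{0b}y+C_1(\l)\G_{1b}y=0 .
\]

{\rm 2)} The operator $C_0(\l)-C_1(\l)M_4(\l)$ is invertible, and
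\begin{equation}\label{krein}
m_\tau(\l)=m_0(\l)+M_2(\l)\bigl(C_0(\l)-C_1(\l)M_4(\l)\bigr)^{-1}
C_1(\l)M_3(\l).
\end{equation}

{\rm 3)} The function $m_\tau$ is a Nevanlinna function, and
\begin{equation}\label{ineq}
(\im\l)^{-1}\im m_\tau(\l)\ge\int_\cI v_\tau^*(t,\l)\D(t)v_\tau(t,\l)\,dt,
\qquad\l\in\CR .
\end{equation}
If $\tau$ is a constant (that is, self-adjoint) pair, then
\begin{equation}\label{ident}
m_\tau(\mu)-m_\tau^*(\l)=(\mu-\ov\l)\int_\cI v_\tau^*(t,\l)\D(t)v_\tau(t,\mu)\,dt,
\qquad\l,\mu\in\CR .
\end{equation}
\end{theorem}

Formula \eqref{krein} is Theorem 1.1 of \cite{AMM}. Its versions for
$n_+\ne n_-$ are Theorems 5.4, 5.6 and 5.7 there. We prove all of them at once
in Section \ref{sec:m}, and we recover the individual statements in Section
\ref{sec:cases}. Earlier formulas of this kind, for narrower classes of
equations, appear in \cite{Ful,HSh,Mog07}.

The proof in \cite{AMM} goes through the extension theory of symmetric linear
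relations. It relies on the duality between the minimal and maximal relations,
a formula for $n_\pm$ from \cite{BHSW,Mog11}, boundary triplets with unequal
boundary spaces \cite{Mog06}, and the description of generalized resolvents. It
is carried out separately in three cases. The later treatments \cite{AMM2} (for
$n_-\le n_+$) and \cite{Mog13} (for $n_+<n_-$) are also based on the theory of
boundary triplets.

The present proof needs none of these results. It has three steps.
\begin{enumerate}
\item A compactness argument shows that $\cN_\l$ has at least as many
dimensions as there are boundary conditions (Lemma \ref{count}).
\item By the Lagrange identity, the homogeneous boundary value problem has only
the zero solution. Together with the first step, this makes the problem
uniquely solvable for all data (Proposition \ref{solve}).
\item Formula \eqref{krein} is the result of eliminating one unknown (Theorem
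\ref{formula}).
\end{enumerate}
Unequal deficiency indices require only one auxiliary finite-dimensional
variable. From outside we use linear algebra, compactness of the Grassmannian,
and unique solvability of the initial value problem for \eqref{hom}.

Several ideas are borrowed. The boundary maps and the definition of $m_\tau$
come from \cite{AMM}, as does the derivation of \eqref{ineq} from the Lagrange
identity. For constant $\tau$, a block computation close to our third step
appears in \cite[Remark 5.10]{AMM}, following Derkach and Malamud. Sign
arguments like our second step are standard; see \cite{Khr} for a systematic use
of maximal semi-definite subspaces in this setting. Lemma \ref{count} adapts the
classical argument of Weyl \cite{Weyl} and Atkinson \cite[Ch.~9]{Atk}, which
gives $n_\pm\ge\nu_\pm$. What we add is to run it on a larger space, containing
functions that are not solutions, so that it gives the sharp bound. The
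auxiliary variable is an expression from the boundary conditions of Mogilevskii
\cite{Mog13}, treated here as an independent unknown, in the spirit of the
multivalued boundary maps of \cite{DHMS,Mog11}. For $n_+<n_-$ we thereby also
admit the more general form of boundary condition introduced in \cite{Mog13}.
The description of generalized resolvents in \cite{AMM} is a separate result,
which we neither use nor reprove.

\section{Preliminaries}
\subsection{Notations}
Inner products are linear in the first argument. We write $[\cH,\cH']$ for the
linear operators from $\cH$ to $\cH'$, $[\cH]$ for $[\cH,\cH]$, $P_L$ for the
orthogonal projection onto $L$, and $\up$ for restriction. For $\a=\pm1$ the
symbol $\bC_\a$ means the open half-plane $\bC_\pm$. A Nevanlinna function is a
holomorphic $m:\CR\to[\cH]$ with $m(\ov\l)=m^*(\l)$ and
$\im\l\cdot\im m(\l)\ge0$.

\subsection{Holomorphic operator pairs}\label{sub:pairs}
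Let $\cK_0=\cK_1\oplus\cK_2$ be a finite-dimensional Hilbert space and let
$\a\in\{-1,+1\}$. On $\cK=\cK_0\oplus\cK_1=\cK_1\oplus\cK_2\oplus\cK_1$ define
\begin{equation}\label{S}
S=\begin{pmatrix}0&0&iI\\0&\a I&0\\-iI&0&0\end{pmatrix}=S^*=S^{-1}.
\end{equation}
Let $\kappa_\pm$ be the multiplicity of its eigenvalue $\pm1$. Thus
$\kappa_\a=\dim\cK_0$ and $\kappa_{-\a}=\dim\cK_1$.

\begin{definition}\label{def:par}
The class $\wt R_\a(\cK_0,\cK_1)$ consists of the holomorphic pairs $\tau$ of
the form
\[
C(\l)=(C_0(\l):C_1(\l)):\cK_0\oplus\cK_1\to\cY_\pm,\qquad\l\in\bC_\pm,
\]
where $\cY_\pm$ are Hilbert spaces of dimension $\kappa_\pm$, each $C(\l)$ is
surjective, and
\begin{equation}\label{par}
\im\l\cdot C(\l)SC^*(\l)\ge0,\qquad C(\l)SC^*(\ov\l)=0,\qquad\l\in\CR .
\end{equation}
\end{definition}

An example is the pair $\tau_0$ given by
\begin{equation}\label{tau0}
C(\l)=(I_{\cK_0}:0),\quad\l\in\bC_\a;\qquad
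C(\l)=(P_{\cK_1}:0),\quad\l\in\bC_{-\a}.
\end{equation}

\begin{remark}\label{rem:par}
With $C_0=(C_{01}:C_{02})$ on $\cK_1\oplus\cK_2$ one has
\[
C(\l)SC^*(\mu)=iC_{01}(\l)C_1^*(\mu)-iC_1(\l)C_{01}^*(\mu)
+\a C_{02}(\l)C_{02}^*(\mu).
\]
So \eqref{par} is a compact form of the three algebraic conditions in
\cite[Definition 2.2]{AMM}, where the pair is called $(D_0:D_1)$ in $\bC_-$. The
invertibility conditions of that definition imply that $C(\l)$ maps onto a space
of dimension $\kappa_\pm$. Hence every parameter of \cite{AMM} satisfies
Definition \ref{def:par}. In particular, Nevanlinna pairs do, with
$\cK_2=\{0\}$ and either value of $\a$.
\end{remark}

\begin{lemma}\label{sign}
Let $\tau\in\wt R_\a(\cK_0,\cK_1)$, $k\in\ker C(\l)$ and $l\in\ker C(\ov\l)$.
Then $\im\l\cdot(Sk,k)\le0$ and $(Sk,l)=0$.
\end{lemma}
\begin{proof}
By \eqref{par}, $\ran SC^*(\ov\l)\subset\ker C(\l)$. For $\l\in\bC_\pm$ both
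spaces have dimension $\kappa_\mp$, so $k=SC^*(\ov\l)x$ for some $x$. Then
$(Sk,k)=(C(\ov\l)SC^*(\ov\l)x,x)$, which has the required sign by \eqref{par},
and $(Sk,l)=(x,C(\ov\l)l)=0$.
\end{proof}

\section{Decomposing boundary maps for symmetric systems}
\subsection{Symmetric systems}
From now on the deficiency indices are arbitrary. If $y$ and $z$ solve
\eqref{sys} with right-hand sides $\D f$ and $\D g$, then differentiating
$(Jy,z)$ gives the Lagrange identity
\begin{equation}\label{lag}
(Jy(t),z(t))-(Jy(a),z(a))=\int_a^t\bigl((\D f,z)-(\D y,g)\bigr)\,ds .
\end{equation}
In particular, the limit $[y,z]_b$ exists for $y,z\in\dom\tma$.

Let $\nu_{b+}$ and $\nu_{b-}$ be the positive and negative indices of inertia of
the Hermitian form $-i[y,z]_b$, and put $d=\nu_{b+}-\nu_{b-}$. These indices do
not exceed $\dim\bH$: if the form is definite on a finite-dimensional subspace,
then so is $-i(Jy(t),z(t))$ for $t$ near $b$. Reducing the form modulo its
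kernel to normal form, we obtain a linear surjection
\[
\G_b=\{\G_{0b},\wh\G_b,\G_{1b}\}:\dom\tma\to\cH_b\oplus\wh\cH_b\oplus\cH_b,
\qquad\dim\wh\cH_b=|d|,
\]
such that
\begin{equation}\label{bform}
[y,z]_b=i\sign(d)\,(\wh\G_by,\wh\G_bz)-(\G_{1b}y,\G_{0b}z)+(\G_{0b}y,\G_{1b}z).
\end{equation}
We fix any such $\G_b$. The maps $\G_{0a},\wh\G_a,\G_{1a}$ are defined as in the
Introduction, so that
\begin{equation}\label{aform}
(Jy(a),z(a))=i(\wh\G_ay,\wh\G_az)-(\G_{1a}y,\G_{0a}z)+(\G_{0a}y,\G_{1a}z).
\end{equation}

\subsection{Decomposing boundary maps}
The first terms of \eqref{bform} and \eqref{aform} can be paired off only in
part. Identify a subspace $E$ of $\wh H$, of dimension
$\min\{\dim\wh H,\max\{d,0\}\}$, with a subspace of $\wh\cH_b$, and write
\[
\wh H=E\oplus F,\qquad\wh\cH_b=E\oplus G .
\]
Put $\a=+1$ if $d\ge\dim\wh H$ and $\a=-1$ otherwise. All we need from these
choices is that
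\begin{equation}\label{signs}
\begin{gathered}
\sign d=1\ \text{ if }E\ne\{0\},\qquad\sign d=\a\ \text{ if }G\ne\{0\},\\
\a=-1\ \text{ if }F\ne\{0\}.
\end{gathered}
\end{equation}
We use the notation of Subsection \ref{sub:pairs} with $\cK_1=\cH_b$ and
$\cK_2=G\oplus F$. A \emph{boundary parameter} is a pair
$\tau\in\wt R_\a(\cK_0,\cH_b)$.

The subspace $F$ has no counterpart at $b$, so we supply one by a free variable
$\xi\in F$. For $\by=\{y,\xi\}\in\dom\tma\oplus F$ put
$e\by=P_E\wh\G_by-i\xi\in\wh H$ and
\begin{align*}
A_0\by&=-\G_{1a}y+i(\wh\G_ay-e\by)\in H_0,&
\b_0\by&=\G_{0b}y+P_G\wh\G_by+\xi\in\cK_0,\\
A_1\by&=\G_{0a}y+\tfrac12(\wh\G_ay+e\by)\in H_0,&
\b_1\by&=\G_{1b}y\in\cH_b .
\end{align*}
These are combined into
\[
\b\by=\{\b_0\by,\b_1\by\}\in\cK,\qquad
\G_0\by=\{A_0\by,\b_0\by\},\qquad\G_1\by=\{A_1\by,-\b_1\by\}.
\]
When $F=G=\{0\}$, the last two maps are those of \eqref{trip}.

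\begin{lemma}\label{green}
{\rm 1)} If $\{y,f\},\{z,g\}\in\tma$, $\by=\{y,\xi\}$ and $\bz=\{z,\zeta\}$,
then
\begin{equation}\label{G}
(f,z)_\D-(y,g)_\D=(A_1\by,A_0\bz)-(A_0\by,A_1\bz)+i(S\b\by,\b\bz).
\end{equation}
If $\G_0\by=0$, the right-hand side equals $(\G_1\by,\G_0\bz)$.

{\rm 2)} The dimensions are related by
\begin{equation}\label{dims}
\nu_\pm+\nu_{b\pm}+\dim F=\dim H_0+\kappa_\pm .
\end{equation}
\end{lemma}
\begin{proof}
1) Expanding with the help of \eqref{aform}, \eqref{bform} and \eqref{signs}
gives
\begin{align*}
(A_1\by,A_0\bz)-(A_0\by,A_1\bz)&=-(Jy(a),z(a))+i(e\by,e\bz),\\
i(S\b\by,\b\bz)&=[y,z]_b-i(e\by,e\bz).
\end{align*}
Add these equalities and let $t\uparrow b$ in \eqref{lag}. If $\b_0\by=0$, then
$i(S\b\by,\b\bz)=-(\b_1\by,\b_0\bz)$, which gives the second assertion.

2) By \eqref{bform} and \eqref{signs}, the form $-i[y,z]_b$ modulo its kernel is
the direct sum of the inner product of $E$ and the form $(S\cdot,\cdot)$ on
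$\cK\ominus F$. Since $S=-I$ on $F$, we get $\nu_{b+}=\dim E+\kappa_+$ and
$\nu_{b-}=\kappa_--\dim F$. It remains to use
$\dim H_0=\nu_-=\nu_++\dim E+\dim F$.
\end{proof}

\section{$\mathcal L^2_\D$-solutions of boundary value problems}
The following lemma is the only place where solutions have to be constructed.

\begin{lemma}\label{count}
If $\l\in\bC_\pm$, then $\dim\cN_\l\ge\nu_\pm+\nu_{b\pm}$.
\end{lemma}
\begin{proof}
Put $\eta=\im\l$ and $p=\nu_\pm+\nu_{b\pm}$. By the definition of $\nu_{b\pm}$
there is a subspace $W\subset\tma$ of dimension $\nu_{b\pm}$ such that
$\eta\im[z,z]_b>0$ for all nonzero $\{z,g\}\in W$. Let $V$ be the external
direct sum of $W$ and the space of \emph{all} solutions of \eqref{hom}. Then
$\dim V=\dim\bH+\nu_{b\pm}$.

For $w=\{y,\{z,g\}\}\in V$ put $u=y+z$ and $r=g-\l z$. Then $r\in\lI$ and
$Ju'-Bu=\D(\l u+r)$. For $a\le t<b$ define a Hermitian quadratic form on $V$ by
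\begin{equation}\label{Q1}
Q_t(w)=2\eta\im(Ju(t),u(t))-\int_t^b(\D r,r)\,ds .
\end{equation}
By \eqref{lag}, its derivative in $t$ is
\[
4\eta^2(\D u,u)+4\eta\im(\D r,u)+(\D r,r)=(\D(r+2i\eta u),r+2i\eta u),
\]
that is,
\begin{equation}\label{Q2}
Q_t(w)=Q_a(w)+\int_a^t\bigl(\D(r+2i\eta u),r+2i\eta u\bigr)\,ds .
\end{equation}
So $Q_t$ is nondecreasing in $t$.

The subspace $L=\ker(iJ\mp I)\subset\bH$ has dimension $\nu_\pm$, and
$\eta\im(Jx,x)\le0$ for $x\in L$. By \eqref{Q1}, $Q_t\le0$ on the subspace
$\{w\in V:u(t)\in L\}$, whose dimension is at least
$\dim V-(\dim\bH-\nu_\pm)=p$. Therefore the $p$-dimensional subspaces of $V$ on
which $Q_t\le0$ form a nonempty closed subset of the Grassmannian. These compact
sets decrease as $t$ increases, so they have a common element $V_b$.

Let $w\in V_b$. Since $Q_t(w)\le0$ for all $t$, \eqref{Q2} shows that
$r+2i\eta u\in\lI$. Hence $u\in\lI$ and $y=u-z\in\cN_\l$. If $y=0$, then letting
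$t\uparrow b$ in \eqref{Q1} gives $\eta\im[z,z]_b\le0$, so $w=0$. Thus
$w\mapsto y$ embeds $V_b$ into $\cN_\l$.
\end{proof}

\begin{proposition}\label{solve}
For every boundary parameter $\tau$ and every $\l\in\bC_\pm$ the map
\[
\Phi_\tau(\l):\cN_\l\oplus F\to H_0\oplus\cY_\pm,\qquad
\Phi_\tau(\l)\by=\{A_0\by,\ C(\l)\b\by\},
\]
is bijective.
\end{proposition}
\begin{proof}
Suppose that $\by=\{y,\xi\}$ lies in the kernel. By \eqref{G} with $\bz=\by$ and
Lemma \ref{sign},
\[
2(\im\l)^2\|y\|_\D^2=\im\l\cdot(S\b\by,\b\by)\le0 .
\]
So $y=0$ by definiteness, and then $\xi=-A_0\by=0$. Thus $\Phi_\tau(\l)$ is
injective. By Lemma \ref{count} and \eqref{dims}, the dimension of its domain is
at least that of its target.
\end{proof}

Taking $\tau=\tau_0$ and comparing dimensions, we recover the known formula
\cite{BHSW,Mog11}
\begin{equation}\label{npm}
n_\pm=\nu_\pm+\nu_{b\pm}.
\end{equation}
In particular, $n_+-n_-=d-\dim\wh H$.

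\section{$m$-functions}\label{sec:m}
For $\l\in\bC_\a$ the map $\Phi_{\tau_0}(\l)$ is the restriction of $\G_0$ to
$\cN_\l\oplus F$. So Proposition \ref{solve} justifies both parts of the next
definition.

\begin{definition}\label{def:m}
For $\l\in\bC_\a$ put $Z(\l)=(\G_0\up(\cN_\l\oplus F))^{-1}$. The \emph{Weyl
function} is
\[
M(\l)=\G_1Z(\l)=\begin{pmatrix}m_0(\l)&M_2(\l)\\M_3(\l)&M_4(\l)\end{pmatrix}
:H_0\oplus\cK_0\to H_0\oplus\cH_b .
\]
The \emph{$m$-function} of a boundary parameter $\tau$ is given by
\[
m_\tau(\l)h=A_1\Phi_\tau(\l)^{-1}\{h,0\},\qquad h\in H_0,\quad\l\in\CR .
\]
\end{definition}

We first check that this agrees with the definition of $m_\tau$ by means of the
solutions \eqref{init}.

\begin{proposition}\label{exist}
Let $\tau$ be a boundary parameter and $\l\in\CR$. Then $m=m_\tau(\l)$ is the
only operator in $[H_0]$ such that, for every $h\in H_0$, the function
$y=(\f(\cdot,\l)m+\psi(\cdot,\l))h$ lies in $\cN_\l$ and satisfies
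\begin{gather}
i(P_E\wh\G_ay-P_E\wh\G_by)=P_Eh,\label{bc1}\\
C_0(\l)\bigl(\G_{0b}y+P_G\wh\G_by+P_F(i\wh\G_ay-h)\bigr)+C_1(\l)\G_{1b}y=0 .
\label{bc2}
\end{gather}
This function $y=:v_\tau(\cdot,\l)h$ is the first component of
$\Phi_\tau(\l)^{-1}\{h,0\}$.
\end{proposition}
\begin{proof}
The $H$-, $E$- and $F$-components of the equation $A_0\{y,\xi\}=h$ are
$\G_{1a}y=-P_Hh$, \eqref{bc1}, and $\xi=P_F(i\wh\G_ay-h)$. When they hold, the
equation $C(\l)\b\by=0$ is \eqref{bc2}, and $e\by=\wh\G_ay+iP_{\wh H}h$, so that
\[
A_1\by=(\G_{0a}+\wh\G_a)y+\tfrac i2P_{\wh H}h .
\]
On the other hand, by \eqref{init} a solution $y$ of \eqref{hom} equals
$(\f m+\psi)h$ if and only if $\G_{1a}y=-P_Hh$ and
$(\G_{0a}+\wh\G_a)y+\frac i2P_{\wh H}h=mh$. So $m$ has the stated property if
and only if, for every $h$, there is a $\by$ with $\Phi_\tau(\l)\by=\{h,0\}$ and
$A_1\by=mh$. This means that $m=m_\tau(\l)$.
\end{proof}

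\begin{theorem}\label{formula}
For every boundary parameter $\tau$ and every $\l\in\bC_\a$, the operator
$C_0(\l)-C_1(\l)M_4(\l)$ is invertible and \eqref{krein} holds. In particular,
$m_0(\l)=m_{\tau_0}(\l)$.
\end{theorem}
\begin{proof}
We omit the argument $\l$. For $\by=Z\{h,k\}$ we have
\[
A_0\by=h,\quad\b_0\by=k,\quad A_1\by=m_0h+M_2k,\quad\b_1\by=-M_3h-M_4k .
\]
Therefore
\[
\Phi_\tau Z=\begin{pmatrix}I_{H_0}&0\\-C_1M_3&C_0-C_1M_4\end{pmatrix}.
\]
This operator is bijective by Proposition \ref{solve}, and hence so is
$C_0-C_1M_4$. The equation $\Phi_\tau\by=\{h,0\}$ now gives
$k=(C_0-C_1M_4)^{-1}C_1M_3h$. Substituting this into $m_\tau h=m_0h+M_2k$ yields
\eqref{krein}.
\end{proof}

\begin{proposition}\label{nev}
The Weyl function is holomorphic in $\bC_\a$. Every $m_\tau$ is a Nevanlinna
function and satisfies \eqref{ineq}. If $\ker C(\l)$ is the same for all
$\l\in\CR$, then \eqref{ident} holds.
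\end{proposition}
\begin{proof}
Apply \eqref{G} to $\by=\Phi_\tau(\mu)^{-1}\{h,0\}$ and
$\bz=\Phi_\tau(\l)^{-1}\{h',0\}$:
\[
\bigl((m_\tau(\mu)-m_\tau^*(\l))h,h'\bigr)
=(\mu-\ov\l)\bigl(v_\tau(\cdot,\mu)h,v_\tau(\cdot,\l)h'\bigr)_\D
-i(S\b\by,\b\bz).
\]
By Lemma \ref{sign}, the last term vanishes when $\mu=\ov\l$, which gives
$m_\tau(\ov\l)=m_\tau^*(\l)$. It vanishes for all $\l,\mu$ when $\ker C(\cdot)$
is constant, which gives \eqref{ident}. For $\mu=\l$ and $h=h'$, the inequality
in Lemma \ref{sign} gives \eqref{ineq}.

It remains to prove that $M$ is holomorphic. Then $m_\tau$ is holomorphic in
$\bC_\a$ by \eqref{krein}, and in $\bC_{-\a}$ by symmetry. Fix
$x\in H_0\oplus\cK_0$ and write $Z(\mu)x=\{y_\mu,\xi_\mu\}$. For
$\l,\mu\in\bC_\a$, the element $\bu=Z(\mu)x-Z(\l)x$ satisfies $\G_0\bu=0$. Its
first component $u=y_\mu-y_\l$ solves \eqref{sys} with
\[
f=\mu u+(\mu-\l)y_\l=\l u+(\mu-\l)y_\mu .
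\]
Lemma \ref{green} applied to $\bu$ and $\bu$ gives $\im(f,u)_\D=0$. By the first
expression for $f$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{lip}
|\im\mu|\,\|y_\mu-y_\l\|_\D\le|\mu-\l|\,\|y_\l\|_\D .
\end{equation}
Given $x'\in H_0\oplus\cH_b$, put
$\bz=\{z,\zeta\}=\Phi_{\tau_0}(\ov\l)^{-1}x'$. By \eqref{tau0}, $x'$ is the
projection of $\G_0\bz$ onto $H_0\oplus\cH_b$. Lemma \ref{green} applied to
$\bu$ and $\bz$, with the second expression for $f$, gives
\[
\bigl((M(\mu)-M(\l))x,x'\bigr)=(\G_1\bu,\G_0\bz)=(\mu-\l)(y_\mu,z)_\D .
\]
By \eqref{lip}, $(y_\mu,z)_\D\to(y_\l,z)_\D$ as $\mu\to\l$. Hence $M$ is complex
differentiable at $\l$.
\end{proof}

\section{Particular cases}\label{sec:cases}
We now translate the results of Section \ref{sec:m} into the statements of
\cite{AMM}. There the Weyl function is defined, as in \cite{DM91}, on the defect
subspace in the Hilbert space of equivalence classes of $\lI$. That subspace is
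the image of $\cN_\l$ under the quotient map, which is injective on $\cN_\l$ by
definiteness. So it makes no difference that we work with $\cN_\l$ itself.

\subsection{Systems with equal deficiency indices}
\begin{proof}[Proof of Theorem \ref{main}]
If $n_+=n_-$, then $d=\dim\wh H$ by \eqref{npm}. Thus $F=G=\{0\}$ and
$\wh\cH_b=E=\wh H$. Now \eqref{signs} holds for both values of $\a$, and the
objects $S$, $\G_0$, $\G_1$, $\tau_0$ do not depend on $\a$. So Definition
\ref{def:m} and Theorem \ref{formula} apply in both half-planes. Nevanlinna
pairs are boundary parameters by Remark \ref{rem:par}. Statements 1), 2) and 3)
are Proposition \ref{exist}, Theorem \ref{formula} and Proposition \ref{nev},
respectively.
\end{proof}

\subsection{Systems with $n_-\le n_+$}
This is Case 1 of \cite{AMM}. Here $\a=+1$, $F=\{0\}$ and $E=\wh H$. Our maps
$\G_0,\G_1$ form the decomposing boundary triplet of \cite{AMM}, and $M$ is its
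Weyl function $M_+$. Conditions \eqref{bc1} and \eqref{bc2} are the boundary
conditions used there, and Theorem \ref{formula} is \cite[Theorem 5.4]{AMM}.

\subsection{Systems with $n_+<n_-$}
Here $\a=-1$. This covers Case 2 ($G=\{0\}$) and Case 3 ($E=\{0\}$) of
\cite{AMM}. Put $\wt\cH_b=\cH_b\oplus G$, so that $\cK_0=\wt\cH_b\oplus F$. The
parameters of \cite{AMM} are pairs
$C'=(C_0':C_1')\in\wt R_{-1}(\wt\cH_b,\cH_b)$, which do not act on $F$. Since
$S=-I$ on $F$, each of them defines a boundary parameter $\tau$ by
\begin{equation}\label{ext}
C(\l)(k+\xi)=\begin{cases}C'(\l)k,&\l\in\bC_+,\\
\{C'(\l)k,\xi\},&\l\in\bC_-,\end{cases}
\qquad k\in\cK\ominus F,\quad\xi\in F .
\end{equation}
For this $\tau$, condition \eqref{bc2} reads
\[
C_0'(\l)(\G_{0b}y+P_G\wh\G_by)+C_1'(\l)\G_{1b}y=0,
\]
together with $iP_F\wh\G_ay=P_Fh$ when $\l\in\bC_-$. These conditions and
\eqref{bc1} are the boundary conditions of \cite{AMM} in both cases.

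\begin{corollary}\label{tri}
Let $\tau$ be given by \eqref{ext}, and let $M_2'$ and $M_4'$ be the
restrictions of $M_2$ and $M_4$ to $\wt\cH_b$. Then for $\l\in\bC_-$
\begin{equation}\label{krein2}
m_\tau(\l)=m_0(\l)+M_2'(\l)\bigl(C_0'(\l)-C_1'(\l)M_4'(\l)\bigr)^{-1}
C_1'(\l)M_3(\l).
\end{equation}
With respect to $H_0=(H\oplus E)\oplus F$, the $m$-function is triangular:
\[
m_\tau(\l)=\begin{pmatrix}*&*\\0&-\frac i2I_F\end{pmatrix},\quad\l\in\bC_-;
\qquad
m_\tau(\l)=\begin{pmatrix}*&0\\ *&\frac i2I_F\end{pmatrix},\quad\l\in\bC_+ .
\]
\end{corollary}
\begin{proof}
For $\l\in\bC_-$ we have
\[
C_0-C_1M_4=\begin{pmatrix}C_0'-C_1'M_4'&*\\0&I_F\end{pmatrix},\qquad
C_1=\begin{pmatrix}C_1'\\0\end{pmatrix},
\]
so \eqref{krein} reduces to \eqref{krein2}. The boundary condition forces
$\xi=0$, and
\begin{equation}\label{row}
P_FA_1\{y,0\}=\tfrac12P_F\wh\G_ay=-\tfrac i2P_FA_0\{y,0\}.
\end{equation}
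Hence $P_Fm_\tau(\l)=-\frac i2P_F$. For $\l\in\bC_+$ take adjoints.
\end{proof}

\begin{remark}
The decomposing triplet of \cite{AMM} consists of the maps
$y\mapsto\G_0\{y,0\}$ and $y\mapsto\G_1\{y,0\}$, with the $F$-component of the
second one omitted. Its Weyl function $M_-(\l)$ is therefore
$M(\l)\up(H_0\oplus\wt\cH_b)$ with the $F$-row deleted, and by \eqref{row} that
row is $(-\frac i2P_F:0)$. So Corollary \ref{tri} gives
\cite[Theorems 5.6 and 5.7]{AMM}, where our $M_3$ is denoted by $S_-$.

In Case 2 the formula for the upper left block of $m_\tau$ is also stated in
\cite{AMM} for $\l\in\bC_+$. There
$C(\l)\b\by=C_0'(\l)\G_{0b}y+C_1'(\l)\G_{1b}y$, so the proof of Theorem
\ref{formula} applies with the bijection
$\Phi_{\tau_0}(\l)\by=\{A_0\by,\G_{0b}y\}$ in place of $\G_0$. Compressing the
result to $H\oplus E$ gives that formula.
\end{remark}

\end{document}
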